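\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,booktabs,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\mP}{\mathbb P}
\newcommand{\mE}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\post}{\Pi_{n,\alpha}}
\newcommand{\dif}{\,\mathrm d}
\title{Sharp sparsity thresholds for the Bernstein--von Mises theorem\\ in generalized linear models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
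\maketitle

\begin{abstract}
We prove an oracle Bernstein--von Mises theorem for spike-and-slab posteriors in sparse generalized linear models under the conditions $s_0^2=o(n)$ and $s_0\log p\le cn$, where $s_0$ is the sparsity, $p$ the dimension and $n$ the sample size. Neither condition can be weakened in order. The theorem covers ordinary and fractional posteriors, six canonical and noncanonical models, fixed and sub-Gaussian designs, and signals of order $(\log p/n)^{1/2}$. Contraction at the oracle rate needs only the second condition. In logistic regression, exact support recovery has a threshold of its own. It holds over a broad class of designs when $s_0\log p=o(n)$ and $s_0^2=o(n\log p)$, and it fails for a bounded isotropic design when $s_0^2/(n\log p)\to\infty$. For independent Gaussian covariates, $s_0\log p=o(n)$ alone suffices.
\end{abstract}

\section{Introduction}

A Bernstein--von Mises (BvM) theorem states that the posterior is asymptotically Gaussian, with an efficient estimator as its centre \citep{vdv}. Consider sparse regression with $n$ observations, $p$ covariates and $s_0$ nonzero coefficients. The oracle form of the theorem asks the posterior to find the true support and, on that support, to match the Gaussian law used by someone who knows it. For Gaussian linear regression this theory is well developed \citep{csv}, and it has recently been extended to variational approximations \citep{lgl}. In a generalized linear model (GLM) the log likelihood is not quadratic. We ask how large $s_0$ can then be.

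Two restrictions are to be expected. Locating the support takes on the order of $s_0\log(p/s_0)$ observations \citep{wainwright}. When the support is known, $s_0^2=o(n)$ suffices for the Laplace approximation and cannot be improved in logistic regression \citep{kat23,kat25}. Results for GLMs with unknown support have required considerably more. Contraction at rate $(s_0\log p/n)^{1/2}$ is due to \citet{jg}. Selection by information criteria and by conjugate priors is studied in \citet{bd} and \citet{fua}. With data-dependent priors and fractional likelihoods, \citet{tm} obtain selection and a Gaussian limit, and \citet{lcm} obtain selection with weaker signals. Both need $s_0^3\log p=o(n)$.

The closest work is \citet{ll}, whose model, prior and target statement we adopt. They prove the oracle BvM theorem for ordinary and fractional posteriors in six GLMs. For fixed designs they require $s_0^2\log p=o(n)$, together with $s_0^3=o(n\log p)$ for logistic, Poisson and probit regression and $s_0^3=o(n)$ for Gamma and negative-binomial regression. Their main random-design criterion is $s_0\le\log p$ and $s_0^2(\log p)^2=o(n)$. When $p$ is a power of $n$, their results thus stop near $s_0=n^{1/3}$.

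We show that the two expected restrictions are the only ones. For the same six models and both kinds of design, the oracle BvM theorem holds when
\begin{equation}\label{eq:main}
s_0^2=o(n),\qquad s_0\log p\le c_*n,
\end{equation}
for a small constant $c_*$ (Corollary~\ref{cor:six}). The exponent of the model-size prior may be any positive number, where \citet{ll} need it to exceed one. Both conditions in \eqref{eq:main} are necessary in order (Section~\ref{sec:sharp}).

One might hope that selection alone, as in the linear model, needs only $s_0\log p=o(n)$. For logistic regression we prove this when the covariates are independent Gaussian (Theorem~\ref{thm:gauss}) and disprove it in general. The general threshold is $s_0^2\asymp n\log p$ (Proposition~\ref{prop:logistic} and Theorem~\ref{thm:sharp}). Table~\ref{tab:compare} summarizes the comparison.

\begin{table}[ht]
\centering\footnotesize
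\caption{Sufficient conditions for fixed-design logistic regression.}\label{tab:compare}
\medskip
\begin{tabular}{@{}llll@{}}
\toprule
Work & squared signal & selection & Gaussian limit\\
\midrule
\citet{tm} & $s_0\log p/n$ & $s_0^3\log p=o(n)$ & as for selection\\[2pt]
\citet{lcm} & $\log p/n$ & $s_0^3\log p=o(n)$ & not established\\[2pt]
\citet{ll} & $\log p/n$ & $s_0^2\log p=o(n)$, & as for selection\\
 & & $s_0^3=o(n\log p)$ & \\[2pt]
This paper & $\log p/n$ & $s_0\log p=o(n)$, & $s_0\log p\le c_*n$,\\
 & & $s_0^2=o(n\log p)$ & $s_0^2=o(n)$\\
\bottomrule
\end{tabular}

\smallskip
{\scriptsize The first two rows follow the comparison in \citet{ll}. Each result has its own design conditions.}
\end{table}

\section{Model and prior}

The pairs $(X_i,Y_i)$, $1\le i\le n$, are independent. The rows $X_i\in\R^p$ of the design $X$ may be deterministic or random. Given $X_i$, the log likelihood of $Y_i$ at the linear predictor $\eta=X_i^\top\beta$ is
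\[
\ell_i(\eta)=\tau_i^{-1}[Y_i\xi(\eta)-b\{\xi(\eta)\}]+k(Y_i,\tau_i).
\]
Here $\tau_i$ is known, $b$ is the cumulant function of an exponential family, and $\xi$ is a three times continuously differentiable increasing map from $\R$ into the interior of the natural-parameter domain. Put $\ell_n(\beta)=\sum_i\ell_i(X_i^\top\beta)$. The true parameter $\beta^0$ has support $S_0$, sparsity $s_0\ge1$ and smallest nonzero magnitude $b_0$. The symbols $\mP$ and $\mE$ refer to the joint law of the data, and ``w.h.p.'' means with $\mP$-probability tending to one.

Let $\eta_i^0=X_i^\top\beta^0$, $U_i=\ell_i'(\eta_i^0)$ and $w_i=\mE(U_i^2\mid X_i)$. The score and Fisher information are
\[
\Delta=\sum_iU_iX_i,\qquad F=\sum_i\mE(w_iX_iX_i^\top).
\]
The log likelihood ratio, observed information and concavity gap are
\[
\Lambda(h)=\ell_n(\beta^0+h)-\ell_n(\beta^0),\quad J(h)=-\nabla^2\Lambda(h),\quad
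D(h;v)=\Lambda(h)+\nabla\Lambda(h)^\top v-\Lambda(h+v).
\]
We identify $\R^S$ with the vectors supported on $S$, write $F_S$ for a principal submatrix, and use $\|\cdot\|$ for Euclidean and operator norms. The maximizer of $\ell_n$ on $\R^{S_0}$ is $\widehat\beta_{S_0}$, and $\widehat J_{S_0}$ is the observed information there. Both are defined arbitrarily if there is no unique maximizer with positive definite information.

The prior $\Pi_n$ gives a support $S$ the mass $\omega(S)=\pi_p(|S|)/\binom p{|S|}$. Given $S$, the nonzero coefficients have density $g_S(\beta_S)=\prod_{j\in S}g(\beta_j)$ for a fixed density $g$. For fixed $\alpha\in(0,1]$, the posterior is
\[
\post(\mathrm d\beta\mid Y)\propto e^{\alpha\ell_n(\beta)}\,\Pi_n(\mathrm d\beta),
\]
and $S_\beta$ denotes the support of $\beta$. Throughout, $L=\log p$, $n\to\infty$ and $\log n=O(L)$.

\section{Assumptions}

For an integer $K_0$, put
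\[
\cS_n^+=\{S\supseteq S_0:|S|\le(K_0+1)s_0\},\qquad \cV_n=\bigcup_{S\in\cS_n^+}\R^S.
\]
The neighbourhoods on the oracle scale are
\[
\cV_n(R)=\{v\in\cV_n:\|v\|\le R\sqrt{s_0/n}\},\qquad \cB_n(R)=\cV_n(R)\cap\R^{S_0}.
\]
The constant $K_0$ is sufficiently large in terms of the prior constants and the bound on $\log n/L$. The constants $K_1$ and $C_\alpha$ below are sufficiently large in terms of all the others.

\subsection{Selection geometry}

\begin{assumption}[Sparse Fisher geometry]\label{a:fisher}
There are fixed $c_F,C_F>0$ with $c_Fn\|v\|^2\le v^\top Fv\le C_Fn\|v\|^2$ on $\cV_n$.
\end{assumption}

The following $p$ deterministic directions then have uniformly bounded norms:
\[
u_j=nF_{S_0}^{-1}e_j\quad(j\in S_0),\qquad u_j=e_j-F_{S_0}^{-1}F_{S_0,j}\quad(j\notin S_0).
\]

\begin{assumption}[Efficient scores]\label{a:score}
For a fixed $K_\Delta$, w.h.p.\ $\max_j|u_j^\top\Delta|\le K_\Delta\sqrt{nL}$.
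\end{assumption}

\begin{assumption}[Restricted curvature]\label{a:curv}
The function $\Lambda$ is concave. There are a fixed $c_0\in(0,1]$ and radii $\rho_n\le1$ with $n\rho_n^2\ge K_1s_0L$ such that w.h.p.
\[
D(0;v)\ge c_0n\|v\|^2\qquad(v\in\cV_n,\ \|v\|\le\rho_n).
\]
The average of $D(0;h)$ over the cube $[-n^{-1/2},n^{-1/2}]^{S_0}$ is $O_\mP(s_0)$.
\end{assumption}

Write $\cR(h)=\nabla\Lambda(h)-\Delta+Fh$ for the error in linearizing the score.

\begin{assumption}[Oracle-scale stability]\label{a:stab}
For each fixed $R$ there are $\varepsilon_n\to0$ and $C_R<\infty$ such that w.h.p., for all $h\in\cB_n(R)$,
\begin{enumerate}[label=(\roman*),nosep]
\item $\max_j|u_j^\top\cR(h)|\le\varepsilon_n\sqrt{nL}$;
\item $D(h;v)\ge(1-\varepsilon_n)D(0;v)$ for $v\in\cV_n(R)$;
\item $D(h;v)\le C_Rn\|v\|^2$ for $v\in\cB_n(R)$.
\end{enumerate}
\end{assumption}

\citet{ll} require the observed information to have relative error $o\{L/(s_0+L)\}$ on balls larger than $(s_0L/n)^{1/2}$. On that scale we need only a lower bound with an arbitrary constant. In the examples the left side of (i) is essentially of order $s_0$, which is the source of the threshold $s_0^2\asymp nL$.

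\subsection{Prior and identifiability}

\begin{assumption}[Model-size prior]\label{a:prior}
For fixed $c_\pm>0$ and $a_-\ge a_+>0$,
\[
c_-p^{-a_-}\le\pi_p(s)/\pi_p(s-1)\le c_+p^{-a_+}\qquad(1\le s\le p).
\]
Also $s_0/\sqrt n=O(p^{a_+-a_0})$ for some fixed $a_0>0$.
\end{assumption}

The last condition is automatic if $s_0^2=O(nL)$. It is also automatic if $a_+>1/2$, because $s_0\le\min(n,p)$ under Assumption~\ref{a:curv}.

\begin{assumption}[Slab regularity]\label{a:slab}
The density $g$ is positive and bounded, and $\min_{j\in S_0}g(\beta_j^0)\ge p^{-C_g}$ for a fixed $C_g$. If $\mathrm{Lip}_j$ is the Lipschitz constant of $\log g$ on $[\beta_j^0-1,\beta_j^0+1]$, then
\[
\lambda_n^2:=\max_{S\in\cS_n^+}\sum_{j\in S}\mathrm{Lip}_j^2=o(n).
\]
\end{assumption}

\begin{assumption}[Beta-min condition]\label{a:signal}
$nb_0^2\ge C_\alpha L$.
\end{assumption}

\subsection{Oracle approximation}

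\begin{assumption}[Oracle approximation]\label{a:oracle}
We have $\|J_{S_0}(0)-F_{S_0}\|=o_\mP(n)$ and, for each fixed $R$,
\[
\sup_{h,h'\in\cB_n(R)}\|J_{S_0}(h)-J_{S_0}(h')\|=o_\mP(n/\sqrt{s_0}).
\]
\end{assumption}

\section{Selection consistency}

Earlier arguments obtain the oracle rate as a consequence of selection. We reverse the order, and the first step needs no quadratic approximation.

\begin{theorem}[Oracle contraction]\label{thm:contract}
Under Assumptions~\ref{a:fisher}--\ref{a:curv} and \ref{a:prior}--\ref{a:signal},
\[
\lim_{R\to\infty}\limsup_{n\to\infty}\mE\,\post\big(\|\beta-\beta^0\|>R\sqrt{s_0/n}\mid Y\big)=0.
\]
\end{theorem}

\begin{theorem}[Selection consistency]\label{thm:select}
Under Assumptions~\ref{a:fisher}--\ref{a:signal}, $\post(S_\beta=S_0\mid Y)\to1$ in probability.
\end{theorem}

To prove Theorem~\ref{thm:select}, we split $\beta-\beta^0=h+v$, where $h$ is supported on $S_\beta\cap S_0$ and $v$ is Fisher-orthogonal to those coordinates. This is the geometry of the affine-slice comparison of \citet{ll}. If $S_\beta$ and $S_0$ differ in $k$ coordinates, then on the oracle scale and for any small fixed $\epsilon$,
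\[
\Lambda(h+v)\le\Lambda(h)+(1-\epsilon)\Lambda(v)+C\epsilon kL-c\epsilon n\|v\|^2.
\]
The integral over $h$ is never approximated, since it cancels against the same integral in the true model. The factor $e^{\alpha(1-\epsilon)\Lambda(v)}$ has mean at most one. The remaining error is proportional to $k$, with no term in $s_0$.

\section{Bernstein--von Mises theorem}

Let $\delta_{S_0^c}$ be the point mass at zero on the inactive coordinates.

\begin{theorem}[Bernstein--von Mises]\label{thm:bvm}
Under Assumptions~\ref{a:fisher}--\ref{a:oracle},
\begin{equation}\label{eq:bvm}
\Big\|\post(\cdot\mid Y)-\mathcal N\big(\widehat\beta_{S_0},(\alpha\widehat J_{S_0})^{-1}\big)\otimes\delta_{S_0^c}\Big\|_{\rm TV}\xrightarrow{\ \mP\ }0.
\end{equation}
\end{theorem}

Given Theorems~\ref{thm:contract} and \ref{thm:select}, what remains is a Laplace approximation of the kind proved by \citet{kat25}. We give a short proof in which the slab need not be flat on the oracle ball.

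\section{Examples}

\subsection{Slab priors}

Suppose $s_0=o(n)$. Laplace and Student-$t$ densities have Lipschitz logarithms, so $\lambda_n^2=O(s_0)$. Assumption~\ref{a:slab} therefore holds for the Laplace slab if $\|\beta^0\|_\infty=O(L)$, and for the Student-$t$ slab if $\log(1+\|\beta^0\|_\infty)=O(L)$. For a Gaussian slab, $\lambda_n^2=O(s_0+\|\beta^0\|^2)$, so it holds if $\|\beta^0\|_\infty^2=O(L)$ and $\|\beta^0\|^2=o(n)$.

\subsection{Examples of generalized linear models}

The six models are those of \citet{ll}:
\begin{itemize}[nosep]
\item Gaussian regression and log-link Gamma regression, with $\tau_i$ bounded above and away from zero;
\item logistic regression and Poisson regression;
\item probit regression, with $\max_i|\eta_i^0|$ almost surely bounded by a constant;
\item log-link negative-binomial regression, with fixed known size $\nu$.
\end{itemize}
We consider two classes of design, with a fixed constant $K$.
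\begin{enumerate}
\item[(F)] The design is deterministic and $\max_{i,j}(1+w_i)X_{ij}^2\le K$. For each unit $u\in\cV_n$, at least $n/K$ rows satisfy $w_i(X_i^\top u)^2\ge1/K$ and $|X_i^\top u|\le K$.
\item[(R)] The rows are independent, $\|X_i^\top u\|_{\psi_2}\le K$ for all unit $u$, and $\mE w_i^{16}\le K$.
\end{enumerate}
For selection in class (F) we also use average spread on the true support:
\begin{equation}\label{eq:spread}
\sum_iw_i|X_i^\top u|^3+\sum_iw_i^2(X_i^\top u)^4\le Kn\qquad(u\in\R^{S_0},\ \|u\|=1).
\end{equation}

\begin{proposition}[Six GLMs]\label{prop:six}
Consider any of the six models under Assumption~\ref{a:fisher} and either \textup{(F)} or \textup{(R)}. There is $c_*>0$ such that Assumptions~\ref{a:score} and \ref{a:curv} hold if $s_0L\le c_*n$. If in addition $s_0^2=o(n)$, and \eqref{eq:spread} holds in case \textup{(F)}, then Assumptions~\ref{a:stab} and \ref{a:oracle} hold.
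\end{proposition}

Together with Theorems~\ref{thm:contract}--\ref{thm:bvm}, this gives the main result.

\begin{corollary}[Oracle theory for six GLMs]\label{cor:six}
Consider any of the six models under Assumptions~\ref{a:fisher} and \ref{a:prior}--\ref{a:signal} and either \textup{(F)} or \textup{(R)}. If $s_0\log p\le c_*n$, the posterior contracts at rate $\sqrt{s_0/n}$. If also $s_0^2=o(n)$, and \eqref{eq:spread} holds in case \textup{(F)}, then the posterior selects $S_0$ and satisfies \eqref{eq:bvm}.
\end{corollary}

For fixed-design Gaussian regression the likelihood is quadratic, and Assumptions~\ref{a:score}--\ref{a:stab} and \ref{a:oracle} follow directly from Assumption~\ref{a:fisher} and $s_0L\le c_*n$.

\begin{remark}[Comparison of design conditions]
For the non-Gaussian models, \citet{ll} impose the entry bounds in (F) and impose \eqref{eq:spread} for all unit $u\in\cV_n$. This implies (F), by the Paley--Zygmund argument in Section~\ref{s:six}. The weakening is needed to reach \eqref{eq:main}. In any $\pm1$ design, some $s_0$ columns agree on $\lfloor\log_2(p/s_0)\rfloor$ rows. If the weights are bounded below, their condition therefore forces $s_0^2\log(p/s_0)=O(n)$.
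\end{remark}

For logistic regression, selection extends beyond $s_0^2=o(n)$. Put $\chi_S=s_0+(1+|S\setminus S_0|)L$ and consider the following condition.
\begin{enumerate}
\item[(D)] For each $S\in\cS_n^+$ and unit $u\in\R^S$, we can write $Xu=z'+z''$ with $\|z'\|_3^3\le Kn$ and $\|z''\|^2\le K\chi_S$.
\end{enumerate}
The case $z''=0$ is a cubic-moment bound of the type used by \citet{lcm}.

\begin{proposition}[Logistic regression]\label{prop:logistic}
Suppose $s_0L=o(n)$. A deterministic logistic design satisfying Assumption~\ref{a:fisher} and \textup{(D)} satisfies Assumptions~\ref{a:score} and \ref{a:curv}. It also satisfies Assumption~\ref{a:stab} if $s_0^2=o(nL)$, and then selection is consistent under Assumptions~\ref{a:prior}--\ref{a:signal}. A logistic design in class \textup{(R)} satisfying Assumption~\ref{a:fisher} has these properties conditionally on $X$, w.h.p.
\end{proposition}

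\subsection{Random designs}

Class (R) allows unbounded Poisson weights. In Poisson or logistic regression with sub-Gaussian rows and bounded $\|\beta^0\|$, both $w_i$ and $1/w_i$ have bounded moments of every order. By Cauchy--Schwarz, Assumption~\ref{a:fisher} then follows from sparse eigenvalue bounds on $n^{-1}\sum_i\mE X_iX_i^\top$. Thus (R) includes both random-design routes of \citet{ll}.

With Gaussian covariates, selection needs no condition on $s_0^2$.

\begin{theorem}[Gaussian designs]\label{thm:gauss}
Consider logistic regression with independent $\mathcal N(0,1)$ entries $X_{ij}$ and bounded $\|\beta^0\|$. Suppose $g$ is log-concave and Assumptions~\ref{a:prior}--\ref{a:signal} hold. If $s_0\log p=o(n)$, then $\post(S_\beta=S_0\mid Y)\to1$ in probability.
\end{theorem}

\section{Sharpness}\label{sec:sharp}

The second condition in \eqref{eq:main} is necessary in order for an elementary reason. In logistic regression the likelihood is at most one, and it equals $2^{-n}$ at $\beta=0$. Comparison with the empty support gives
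\[
\post(S_\beta=S_0\mid Y)\le2^{\alpha n}(c_+p^{-a_+})^{s_0}.
\]
This tends to zero when $s_0\log p\ge n/a_+$, for every design and signal.

A single example shows that the other two thresholds are sharp. With independent uniform signs $\varsigma_{ij}$, put
\begin{equation}\label{eq:design}
X_{i1}=1,\qquad X_{i2}=\varsigma_{i2},\qquad X_{ij}=2^{-1/2}(1+\varsigma_{i2})\varsigma_{ij}\quad(j\ge3).
\end{equation}
The rows are isotropic and sub-Gaussian, with bounded entries. Let $\beta_1^0=1$, let $\beta_j^0=b_0$ for $3\le j\le s_0+1$, and let all other coefficients vanish. In particular, the second covariate is inactive.

\begin{theorem}[Sharpness]\label{thm:sharp}
Consider this logistic model with a Laplace slab and $s_0\ge2$. Suppose Assumptions~\ref{a:prior} and \ref{a:signal} hold and $s_0b_0^2\to0$, so that $s_0\log p=o(n)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $s_0^2/n\to0$, then \eqref{eq:bvm} holds. If $\liminf s_0^2/n>0$, the distance in \eqref{eq:bvm} exceeds a positive constant w.h.p.
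\item In probability, $\post(S_\beta=S_0\mid Y)$ tends to one if $s_0^2/(n\log p)\to0$, and to zero if $s_0^2/(n\log p)\to\infty$.
\end{enumerate}
\end{theorem}

Part (i) is a sparse counterpart of the lower bound of \citet{kat23}. Part (ii) is an incidental-parameter effect in the sense of \citet{ns}, related to the bias of high-dimensional logistic estimates \citep{sc}. The weak coefficients act on only half of the sample and bias the intercept there by order $s_0/n$. The posterior then includes the inactive covariate that identifies this half. For example, selection fails when $p=n$, $s_0=\lfloor n^{3/5}\rfloor$ and $b_0=n^{-1/3}$, although $nb_0^2$ is a power of $n$.

\section{Discussion}

The conditions \eqref{eq:main} are optimal in order, but we have not determined the best constants $c_*$ and $C_\alpha$, or the behaviour of selection when $s_0^2\asymp n\log p$. Among the non-Gaussian models, selection beyond $s_0^2=o(n)$ is proved only for logistic regression. Theorem~\ref{thm:gauss} uses independence of the columns. Theorem~\ref{thm:sharp}(i) concerns the Gaussian law centred at the maximum-likelihood estimator, and it leaves open whether a bias-corrected centre works for larger $s_0$.

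\appendix
\numberwithin{equation}{section}
\bigskip
\begin{center}{\large\bfseries Supplementary material}\end{center}

\section{Roadmap and notation}

Section~\ref{s:select} proves Theorems~\ref{thm:contract} and \ref{thm:select}, and Section~\ref{s:bvm} proves Theorem~\ref{thm:bvm}. Section~\ref{s:verify} treats the examples, and Section~\ref{s:sharp} proves Theorem~\ref{thm:sharp}.

Inequalities are asserted for large $n$. Constants $c,C$ depend only on $\alpha$ and the fixed constants in the assumptions. In Sections~\ref{s:select}--\ref{s:verify} they do not depend on $K_1$, $C_\alpha$ or the auxiliary numbers $\epsilon,R_0,R$, unless a subscript says so. For a support $S$, write
\[
A=S\cap S_0,\quad M=S_0\setminus S,\quad B=S\setminus S_0,\quad m=|M|,\quad r=|B|,\quad k=m+r.
\]
Put $g^0=g_{S_0}(\beta^0_{S_0})$ and
\[
\cZ(S_0)=\int_{\R^{S_0}}e^{\alpha\Lambda(h)}g_{S_0}(\beta^0_{S_0}+h)\dif h,\qquad
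\cO(E)=\frac{\int_Ee^{\alpha\Lambda(\beta-\beta^0)}\,\Pi_n(\mathrm d\beta)}{\omega(S_0)\cZ(S_0)}.
\]
Then $\post(E\mid Y)\le\cO(E)$. Zero-dimensional integrals use a unit point mass. By Jensen's inequality,
\begin{equation}\label{eq:meanone}
\mE e^{t\Lambda(v)}\le1\qquad\text{for deterministic $v$ and $0\le t\le1$}.
\end{equation}
This is the usual tool in the analysis of fractional posteriors \citep{bpy}. We apply it to a fraction of the log likelihood, also when $\alpha=1$.

\begin{lemma}[Support sums]\label{l:sum}
Suppose Assumption~\ref{a:prior} holds, and let
\[
W(S)=(C_\epsilon p^{C\epsilon}n^{-1/2})^r\,p^{(C-c\epsilon C_\alpha)m}.
\]
If $\epsilon>0$ is chosen small and then $C_\alpha$ large, $\sum_{S\ne S_0}W(S)\omega(S)/\omega(S_0)\to0$.
\end{lemma}

\begin{proof}
We have $\omega(A)/\omega(S_0)\le(c_-^{-1}p^{a_-+1})^m$, and there are at most $p^m$ choices of $M$. For each $A$,
\[
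\sum_{|B|=r}\frac{\omega(A\cup B)}{\omega(A)}\le\frac{\pi_p(|A|+r)}{\pi_p(|A|)}\binom{|A|+r}r\le(2c_+s_0p^{-a_+})^r.
\]
Take $C\epsilon<a_0/4$ and then $C_\alpha$ large. The supports with given $(m,r)$ contribute at most $p^{-a_0r/2-m}$. The sum of these bounds over $(m,r)\ne(0,0)$ tends to zero.
\end{proof}

\section{Proof of selection consistency}\label{s:select}

\subsection{Posterior denominator and support control}

Fix $R_0\ge1$. Let $\cG_n$ be the event on which the bounds in Assumptions~\ref{a:score} and \ref{a:curv} hold, the cube average is at most $R_0s_0$, and $\|\Delta_{S_0}\|\le R_0\sqrt{ns_0}$. Since $\mE\|\Delta_{S_0}\|^2\le C_Fns_0$, we have $\liminf_n\mP(\cG_n)\to1$ as $R_0\to\infty$.

\begin{lemma}[Localization]\label{l:local}
Under the conditions of Theorem~\ref{thm:contract}, on $\cG_n$,
\begin{gather}
\cZ(S_0)\ge g^0n^{-s_0/2}e^{-2R_0s_0},\label{eq:denom}\\
\Lambda(\delta)\le C(R_0^2s_0+rL)-\tfrac12c_0n\|\delta\|^2\qquad(S_0\cup B\in\cS_n^+,\ \delta\in\R^{S_0\cup B},\ \|\delta\|\le\rho_n).\label{eq:crude}
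\end{gather}
Moreover, $\mE\{\cO(|S_\beta|>K_0s_0\text{ or }\|\beta-\beta^0\|>\rho_n)\mathbf 1_{\cG_n}\}\to0$.
\end{lemma}

\begin{proof}
Apply Jensen's inequality on the cube of Assumption~\ref{a:curv} to $\Lambda(h)=\Delta^\top h-D(0;h)$. The linear term averages to zero, and the log slab varies by at most $\lambda_n\sqrt{s_0/n}=o(\sqrt{s_0})$. This proves \eqref{eq:denom}.

The vector $\delta-\sum_{j\in B}\delta_ju_j$ is the $F$-orthogonal projection of $\delta$ onto $\R^{S_0}$, so its norm is at most $C\|\delta\|$. Hence
\[
|\Delta^\top\delta|\le C\sqrt n\,(R_0\sqrt{s_0}+\sqrt{rL})\|\delta\|,
\]
and Assumption~\ref{a:curv} gives \eqref{eq:crude}.

The last claim follows the standard denominator argument \citep{csv,ll}. Since $\pi_p(0)\ge1/2$, \eqref{eq:denom} gives $\omega(S_0)\cZ(S_0)\ge e^{-C_Ds_0L}$, where $C_D$ depends only on $a_-$, $C_g$ and the bound on $\log n/L$. By \eqref{eq:meanone}, supports larger than $K_0s_0$ contribute at most $2(c_+p^{-a_+})^{K_0s_0}e^{C_Ds_0L}$ in expectation. This tends to zero if $a_+K_0>C_D+1$.

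For smaller supports, $\delta=\beta-\beta^0\in\cV_n$. If $K_1$ is large, \eqref{eq:crude} gives $\alpha\Lambda(\delta)\le-(C_D+1)s_0L$ when $\|\delta\|=\rho_n$. Concavity and $\Lambda(0)=0$ extend this to $\|\delta\|>\rho_n$. The prior has mass one, so this region contributes at most $e^{-s_0L}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:contract}]
Fix a small $\epsilon$ and put $\gamma=\alpha\epsilon c_0/8$. For $|S|\le K_0s_0$, let $E_S$ be the set of $\beta$ with support $S$ such that $\delta=\beta-\beta^0$ satisfies $R\sqrt{s_0/n}<\|\delta\|\le\rho_n$. On $E_S$,
\[
g_S(\beta_S)\le g^0p^{C_gm}C^re^{\lambda_n\|\delta\|},\qquad \lambda_n\|\delta\|\le1+\gamma n\|\delta\|^2.
\]
Apply \eqref{eq:crude} to the fraction $\epsilon$ of $\Lambda(\delta)$. On $\cG_n$ this gives
\[
e^{\alpha\Lambda(\delta)}g_S(\beta_S)\le e^{\alpha(1-\epsilon)\Lambda(\delta)}g^0p^{C_gm}C^r\exp\{1+C\epsilon(R_0^2s_0+rL)-3\gamma n\|\delta\|^2\}.
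\]
Each of $R^2s_0$, $C_\alpha mL$ and $n\|\delta_S\|^2$ is at most $n\|\delta\|^2$. Also
\[
\int e^{-\gamma n\|\delta_S\|^2}\dif\delta_S\le C_\epsilon^{s_0+r}n^{-(s_0+r-m)/2}.
\]
Dividing by \eqref{eq:denom} and using \eqref{eq:meanone},
\[
\mE\{\cO(E_S)\mathbf 1_{\cG_n}\}\le\exp\{(C_\epsilon R_0^2-\gamma R^2)s_0\}\,W(S)\frac{\omega(S)}{\omega(S_0)}.
\]
By Lemma~\ref{l:sum}, the sum over $S$ is at most $2\exp(C_\epsilon R_0^2-\gamma R^2)$ once $R$ is large. Add the last bound of Lemma~\ref{l:local} and $\mP(\cG_n^c)$. Let $n$, $R$ and $R_0$ tend to infinity in that order.
\end{proof}

\subsection{Underfitted and overfitted supports}

Fix $R\ge1$ and put $R'=R\sqrt{C_F/c_F}$. For $|S|\le K_0s_0$, let
\[
N_S=\{v\in\R^{S\cup S_0}:(Fv)_A=0\},\qquad
I(A)=\int_{\R^A\cap\cB_n(R')}e^{\alpha\Lambda(h)}g_A(\beta_A^0+h)\dif h.
\]
A vector in $N_S$ is determined by its coordinates on $M\cup B$, and these are arbitrary. Let $\cG_n'$ be the event on which Assumptions~\ref{a:score}--\ref{a:stab} hold at radius $R'$, so that $\mP(\cG_n')\to1$.

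\begin{lemma}[Slice comparison]\label{l:slice}
Fix $\epsilon\in(0,1)$. On $\cG_n'$, uniformly over $|S|\le K_0s_0$, $h\in\R^A\cap\cB_n(R')$ and $v\in N_S\cap\cV_n(R')$,
\begin{gather}
\Lambda(h+v)\le\Lambda(h)+(1-\epsilon)\Lambda(v)+C\epsilon kL-\tfrac12\epsilon c_0n\|v\|^2,\label{eq:decouple}\\
\cZ(S_0)\ge p^{-Cm}I(A).\label{eq:slice}
\end{gather}
\end{lemma}

\begin{proof}
Put $v'=v-\sum_{j\in B}v_ju_j\in\R^{S_0}$. Then $(Fv')_{S_0}=(Fv)_{S_0}$, and this vector vanishes on $A$. Therefore
\[
v=\sum_{j\in B}v_ju_j+\sum_{j\in M}n^{-1}(Fv)_ju_j.
\]
The $k$ coefficients have Euclidean norm at most $C\|v\|$. Assumptions~\ref{a:score} and \ref{a:stab}(i) give
\[
|\Delta^\top v|\le C\sqrt{knL}\,\|v\|,\qquad |\cR(h)^\top v|\le C\varepsilon_n\sqrt{knL}\,\|v\|.
\]
Since $v^\top Fh=0$, Assumption~\ref{a:stab}(ii) yields
\begin{align*}
\Lambda(h+v)-\Lambda(h)&\le\Delta^\top v+\cR(h)^\top v-(1-\varepsilon_n)D(0;v)\\
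&=(1-\epsilon)\Lambda(v)+\epsilon\Delta^\top v+\cR(h)^\top v-(\epsilon-\varepsilon_n)D(0;v).
\end{align*}
Eventually $\varepsilon_n\le\epsilon/4$ and $R'\sqrt{s_0/n}\le\rho_n$. Assumption~\ref{a:curv} and Young's inequality now give \eqref{eq:decouple}.

Inequality \eqref{eq:slice} is trivial if $m=0$. Otherwise parametrize $\R^{S_0}$ as $h+v$ with $h\in\R^A$ and $v\in N_A$. The coordinates $(h,v_M)$ have unit Jacobian. Restrict $v_M$ to $[-n^{-1/2},n^{-1/2}]^M$. Then $\|v\|\le\sqrt{C_Fm/(c_Fn)}$, so $v\in\cB_n(R')$. By Assumptions~\ref{a:stab}(iii) and \ref{a:slab},
\[
\Lambda(h+v)\ge\Lambda(h)+\nabla\Lambda(h)^\top v-C_Rm,\qquad
g_{S_0}(\beta^0_{S_0}+h+v)\ge g_A(\beta_A^0+h)(ep^{C_g})^{-m}.
\]
Jensen's inequality over the cube removes the linear term. The remaining factors, including the volume of the cube, are at least $p^{-Cm}$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:select}]
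For $S\ne S_0$ with $|S|\le K_0s_0$, let $E_S'$ be the set of $\beta$ with support $S$ and $\|\beta-\beta^0\|\le R\sqrt{s_0/n}$. By Theorem~\ref{thm:contract} and Lemma~\ref{l:local}, it suffices to show that $\sum_S\cO(E_S')\to0$ in probability for every fixed $R\ge1$.

For $x\in\R^B$, let $v(x)$ be the deterministic vector in $N_S$ with coordinates $-\beta_M^0$ on $M$ and $x$ on $B$. Write $\beta-\beta^0=h+v(x)$, with $x=\beta_B$ and $h\in\R^A$. This change of variables has unit Jacobian. On $E_S'$, Fisher orthogonality shows that $h$ and $v(x)$ have norm at most $R'\sqrt{s_0/n}$. With $\gamma=\alpha\epsilon c_0/8$,
\[
g_S(\beta_S)\le g_A(\beta_A^0+h)\,C^r\exp\{1+\gamma n\|v(x)\|^2\}.
\]
Insert \eqref{eq:decouple}, integrate over $h$ and divide by \eqref{eq:slice}. The factor $I(A)$ cancels, and on $\cG_n'$
\[
\cO(E_S')\le e\,\frac{\omega(S)}{\omega(S_0)}\,C^rp^{C\epsilon r+Cm}\int_{\R^B}\exp\{\alpha(1-\epsilon)\Lambda(v(x))-3\gamma n\|v(x)\|^2\}\dif x.
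\]
Now $n\|v(x)\|^2\ge n\|x\|^2+C_\alpha mL$. By \eqref{eq:meanone},
\[
\mE\{\cO(E_S')\mathbf 1_{\cG_n'}\}\le e\,W(S)\omega(S)/\omega(S_0).
\]
The constants in the exponents do not depend on $R$, so Lemma~\ref{l:sum} completes the proof.
\end{proof}

\section{Oracle approximation}\label{s:bvm}

\begin{proof}[Proof of Theorem~\ref{thm:bvm}]
Put $R_1=2R_0/c_0$ and fix $R>R_1$. On $\cG_n$, $\Lambda$ is negative on the boundary of $\cB_n(R_1)$. By concavity it has a maximizer $\widehat h$ over $\R^{S_0}$ inside that ball. By Assumption~\ref{a:oracle}, w.h.p.\ $J_{S_0}\succeq\frac12c_FnI$ on $\cB_n(R)$, so this maximizer is unique. We work on these events.

Let $G=\mathcal N\{\widehat h,(\alpha\widehat J_{S_0})^{-1}\}$. Markov's inequality gives $G\{\cB_n(R)^c\}\le(R_1^2+C)/R^2$. On $\cB_n(R)$, the posterior density of $h=\beta_{S_0}-\beta^0_{S_0}$ with respect to $G$ is proportional to $e^f$, where
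\[
f(h)=\alpha\Lambda(h)+\tfrac\alpha2(h-\widehat h)^\top\widehat J_{S_0}(h-\widehat h)+\log g_{S_0}(\beta^0_{S_0}+h).
\]
The first two terms have gradient
\[
\alpha\int_0^1\big[\widehat J_{S_0}-J_{S_0}\{\widehat h+t(h-\widehat h)\}\big](h-\widehat h)\dif t,
\]
which is $o_\mP(\sqrt n)$ uniformly on $\cB_n(R)$ by Assumption~\ref{a:oracle}. Since $\lambda_n=o(\sqrt n)$, the function $f$ has Lipschitz constant $o_\mP(\sqrt n)$ on $\cB_n(R)$.

Extend $f$ to $\R^{S_0}$ with the same Lipschitz constant, centre it under $G$, and let $Q\propto e^fG$. Gaussian concentration gives $\int e^{2f}\dif G\le e^{o_\mP(1)}$, and Jensen's inequality gives $\int e^f\dif G\ge1$. Hence the $\chi^2$ divergence of $Q$ from $G$ is $o_\mP(1)$, and so is $\|Q-G\|_{\rm TV}$.

The posterior conditioned on $S_\beta=S_0$ and $h\in\cB_n(R)$ equals $Q$ conditioned on $\cB_n(R)$. The distance in \eqref{eq:bvm} is therefore at most
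\[
\post\big(S_\beta\ne S_0\text{ or }\|\beta-\beta^0\|>R\sqrt{s_0/n}\mid Y\big)+G\{\cB_n(R)^c\}+2\|Q-G\|_{\rm TV}.
\]
Apply Theorems~\ref{thm:contract} and \ref{thm:select}, and let $n$, $R$ and $R_0$ tend to infinity in that order.
\end{proof}

\section{Verification of assumptions}\label{s:verify}

\subsection{Model and design bounds}

Put $H_i(t)=-\ell_i''(\eta_i^0+t)$, $H_i=H_i(0)$ and
\[
d_i(x;y)=\int_0^y(y-t)H_i(x+t)\dif t.
\]
Then $D(h;v)=\sum_id_i(X_i^\top h;X_i^\top v)$. Part (c) below is an integrated form of the self-concordance property used by \citet{bach}.

\begin{lemma}[Model bounds]\label{l:model}
In each of the six models there is a constant $\kappa\ge1$ such that
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item $\log\mE(e^{tU_i}\mid X_i)\le\kappa w_it^2$ for $|t|\le1/\kappa$;
\item $H_i=w_i(1+\varrho_iU_i)$, where $\varrho_i$ depends only on $X_i$, $|\varrho_i|\le\kappa$, and $\varrho_i=0$ if $w_i>\kappa$;
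\item $0<H_i(t)\le\kappa e^{\kappa|t|}H_i$ for all $t$, and $|\partial_xd_i(x;y)|\le\kappa d_i(x;y)$ for $|x|\le1$ and all $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The score is Gaussian in the Gaussian model and bounded in the two binary models. The Poisson and Gamma cumulant functions are $w_i(e^t-1-t)$ and $-w_i\{t+\log(1-t)\}$.

In the negative-binomial model with mean $\mu$, we have $w_i=\nu\mu/(\nu+\mu)$ and $U_i=\nu(Y_i-\mu)/(\nu+\mu)$. Put $s=t\nu/(\nu+\mu)$ and $x=\mu(e^s-1)/\nu$. For $|t|\le1/4$ we have $|x|\le1/2$, and the cumulant function is
\[
-\nu\log(1-x)-\mu s\le\nu x+\nu x^2-\mu s\le\mu s^2+4\mu^2s^2/\nu\le4w_it^2.
\]

(b) Canonical links have $\varrho_i=0$. The Gamma and negative-binomial models have $\varrho_i=\tau_i$ and $\varrho_i=1/\nu$. In the probit model every centred function of $Y_i$ is a multiple of $U_i$, and the multiple is bounded because $\eta_i^0$ lies in a compact set. These three models have bounded weights.

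(c) In the Gaussian, logistic, Poisson, Gamma and negative-binomial models, $-\ell_i''(\eta)$ is a positive multiple of $1$, $e^\eta/(1+e^\eta)^2$, $e^\eta$, $e^{-\eta}$ and $e^\eta/(\nu+e^\eta)^2$, respectively. Thus $|H_i'(t)|\le H_i(t)$ for all $t$, which gives both claims.

For probit, $0<-(\log\Phi)''<1$. Compactness gives $H_i\ge c$ and $d_i(x;y)\ge c\min(y^2,|y|)$ for $|x|\le1$. Also
\[
\partial_xd_i(x;y)=\int_0^y\{H_i(x+t)-H_i(x)\}\dif t,
\]
which is at most $C\min(y^2,|y|)$ in absolute value.
\end{proof}

Letting $y\to0$ in (c) gives $|H_i'(t)|\le\kappa H_i(t)$ for $|t|\le1$. Applying (a) to $\cosh(tU_i)$ gives $\mE(U_i^4\mid X_i)\le C(1+w_i)^2$. When $w_i\le\kappa$, it also gives $\mE(U_i^{2q}\mid X_i)\le C_qw_i$ for every integer $q\ge1$. Hence $H_i/w_i$ has conditional mean one and bounded conditional moments of every order.

\begin{lemma}[Fourth moments]\label{l:fourth}
If $y_1,\ldots,y_n$ are independent with $\|y_i\|_{\psi_2}\le K$, then for all $\theta,t>0$,
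\[
\mP\Big\{\sum_i\min(y_i^4,\theta^2y_i^2)>C(n+\theta^2t)\Big\}\le e^{-t},\qquad
\mP\Big\{\sum_iy_i^4>C(n+t^2)\Big\}\le3e^{-t}.
\]
\end{lemma}

\begin{proof}
For $Z_i=\min(y_i^4/\theta^2,y_i^2)$ and small $c$,
\[
\mE e^{cZ_i}\le1+c\theta^{-2}\mE(y_i^4e^{cy_i^2})\le e^{C/\theta^2}.
\]
Chernoff's inequality gives the first bound. For the second, take $\theta^2=K^2(t+\log n)$, so that $\mP(\max_i|y_i|>\theta)\le2e^{-t}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:six}}\label{s:six}

Put $q_n=\max_i\|X_{i,S_0}\|$. In both design classes, $q_n^2=O_\mP(s_0+\log n)$ and $\max_{i,j}|X_{ij}|=O_\mP(\sqrt L)$.

\smallskip\noindent\textit{Scores.}
Let $y_{ij}=X_i^\top u_j$ and $\theta=\sqrt{n/L}$. Suppose first that $|y_{ij}|\le C\theta$ and $\sum_iw_iy_{ij}^2\le Cn$. Lemma~\ref{l:model}(a) with $t=c/\theta$ gives
\[
\mP\Big(\Big|\sum_iU_iy_{ij}\Big|>K_\Delta\sqrt{nL}\,\Big|\,X\Big)\le2e^{-cK_\Delta L+CL},
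\]
and a union bound over $j$ applies when $K_\Delta$ is large. This covers (F), where $|y_{ij}|\le C\sqrt{s_0}\le C\theta$.

In case (R), Lemma~\ref{l:fourth} and Chebyshev's inequality show that w.h.p.
\[
\max_j\sum_i\min(y_{ij}^4,\theta^2y_{ij}^2)\le Cn,\qquad\sum_i(w_i^2+U_i^2)\le Cn.
\]
By Cauchy--Schwarz, the terms with $|y_{ij}|>\theta$ contribute at most $C\sqrt n\,(n/\theta^2)^{1/2}=C\sqrt{nL}$ to the score. The remaining terms have $\sum_iw_iy_{ij}^2\le Cn$, so the preceding bound applies to them. This proves Assumption~\ref{a:score}.

\smallskip\noindent\textit{Curvature.}
We use the small-ball method of \citet{km}. Let $u\in\cV_n$ be a unit vector and $y_i=X_i^\top u$. In case (R), $\sum_i\mE(w_i|y_i|^3+w_i^2y_i^4)\le Cn$. For a large constant $\theta_0\ge1$, it follows that $\sum_i\mE(w_iy_i^2\mathbf 1_{\{|y_i|\le\theta_0\}})\ge c_Fn/2$. The Paley--Zygmund inequality for a uniformly chosen row gives
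\[
\sum_i\mP(w_iy_i^2\ge c,\ |y_i|\le\theta_0)\ge cn.
\]
In case (F) this is assumed. Paley--Zygmund also gives $\mP(H_i\ge w_i/2\mid X_i)\ge c$. Hence, for a fixed $c_1>0$,
\[
N(u)=\#\{i:H_iy_i^2\ge c_1,\ |y_i|\le\theta_0\}\quad\text{satisfies}\quad\mE N(u)\ge c_1n.
\]
On each $\R^S$, the set of rows counted is determined by the signs of $4n$ affine functions of $u$. There are at most $(8n+1)^{|S|}$ sign patterns, so at most $e^{Cs_0L}$ sets occur over $\cV_n$. Symmetrization and the maximal inequality for finitely many Rademacher sums give
\[
\mE\sup_u|N(u)-\mE N(u)|\le C\sqrt{ns_0L}.
\]
If $c_*$ is small, the bounded-differences inequality shows that w.h.p.\ $\inf_uN(u)\ge c_1n/2$. Since $d_i(0;y)\ge\frac12e^{-\kappa}H_iy^2$ for $|y|\le1$, the lower bound in Assumption~\ref{a:curv} holds with $\rho_n=1/\theta_0$. The constant $c_0$ does not depend on $c_*$, and $n\rho_n^2\ge K_1s_0L$ after decreasing $c_*$.

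For $h$ uniform on the cube, $X_i^\top h$ is sub-Gaussian with variance proxy $\|X_{i,S_0}\|^2/n$, and w.h.p.\ $q_n^2\le n$. By Lemma~\ref{l:model}(c), the cube average is then at most $C\sum_iH_i\|X_{i,S_0}\|^2/n$. This quantity has mean $C\operatorname{tr}(F_{S_0})/n=O(s_0)$. Assumption~\ref{a:curv} follows.

\smallskip\noindent\textit{Cubic moments.}
From now on $s_0^2=o(n)$. We claim that
\begin{equation}\label{eq:cubic}
\Gamma_n:=\sup_{u\in\R^{S_0},\,\|u\|=1}\sum_iH_i|X_i^\top u|^3=O_\mP(n).
\end{equation}
In case (R), Lemma~\ref{l:fourth} on a $1/2$-net gives $\sup_u\sum_i(X_i^\top u)^4=O_\mP(n+s_0^2)$. H\"older's inequality and $\sum_iH_i^4=O_\mP(n)$ prove the claim.

In case (F), \eqref{eq:spread} and Lemma~\ref{l:model}(b) give
\[
\Gamma_n\le Kn+(Kn\|T\|)^{1/2},\qquad T=\sum_i\varrho_i^2U_i^2X_{i,S_0}X_{i,S_0}^\top.
\]
Here $\mE T\preceq\kappa^2F_{S_0}$. The expected squared Frobenius norm of $T-\mE T$ is at most $Cq_n^2\operatorname{tr}F_{S_0}\le Cns_0^2$. Thus $\|T\|=O_\mP(n)$, and \eqref{eq:cubic} follows.

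\smallskip\noindent\textit{Observed information.}
We claim that
\begin{equation}\label{eq:info}
\|J_{S_0}(0)-F_{S_0}\|+\max_{j\notin S_0}\|\{J(0)-F\}_{S_0,j}\|=o_\mP(n\sqrt{L/s_0}),
\end{equation}
and that the first term is also $o_\mP(n)$. For independent centred symmetric $d\times d$ matrices $Z_i$, Theorem~I of \citet{tropp} gives
\[
\mE\Big\|\sum_iZ_i\Big\|\le C\Big\{\log(2d)\Big\|\sum_i\mE Z_i^2\Big\|\Big\}^{1/2}+C\log(2d)\big(\mE\max_i\|Z_i\|^2\big)^{1/2}.
\]
Let $Z_i$ be the centred version of $H_iX_{i,S_0}X_{i,S_0}^\top$. In both design classes,
\[
\sum_i\mE\{H_i^2X_{ij}^2(X_i^\top u)^2\}\le Cn,\qquad \mE(H_iX_{ij}^2)^8\le C,
\]
for every $j$ and unit $u\in\R^{S_0}$. Hence $\|\sum_i\mE Z_i^2\|\le Cns_0$ and $\mE\|Z_i\|^8\le Cs_0^8$. The first term of \eqref{eq:info} is therefore
\[
O_\mP\big\{\sqrt{ns_0\log(2s_0)}+s_0n^{1/8}\log(2s_0)\big\},
\]
which satisfies both claims.

By symmetrization and the Khintchine--Kahane inequality with exponent $L$, the second term has mean at most $C\sqrt{LV_n}$, where
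\[
V_n=\mE\max_j\sum_iH_i^2\|X_{i,S_0}\|^2X_{ij}^2.
\]
In case (F), the entry bounds give $V_n\le Cns_0$. In case (R), Lemma~\ref{l:fourth} gives $\mE\max_j\sum_iX_{ij}^4\le C(n+L^2)$, so Cauchy--Schwarz gives $V_n\le Cs_0\sqrt{n(n+L^2)}$. In both cases $s_0V_n=o(n^2)$, which proves \eqref{eq:info}.

\smallskip\noindent\textit{Stability.}
Uniformly over $h\in\cB_n(R)$, we have $\max_i|X_i^\top h|\le q_nR\sqrt{s_0/n}=o_\mP(1)$. Lemma~\ref{l:model}(c) gives $d_i(x;y)\ge e^{-\kappa|x|}d_i(0;y)$ for $|x|\le1$, and Assumption~\ref{a:stab}(ii) follows.

By H\"older's inequality and \eqref{eq:cubic}, uniformly on $\cB_n(2R)$,
\[
\|J_{S_0}(h)-J_{S_0}(h')\|\le C\Gamma_n\|h-h'\|=O_\mP(\sqrt{ns_0})=o_\mP(n/\sqrt{s_0}).
\]
This proves Assumption~\ref{a:oracle} and Assumption~\ref{a:stab}(iii).

Finally, $\cR(h)=\{F-J(0)\}h+\sum_ir_iX_i$ with $|r_i|\le CH_i(X_i^\top h)^2$. Each $u_j$ is a bounded vector in $\R^{S_0}$, plus $e_j$ if $j\notin S_0$. By \eqref{eq:info}, the first term contributes $o_\mP(\sqrt{nL})$ to $\max_j|u_j^\top\cR(h)|$. The second contributes at most
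\[
C\Gamma_n\|h\|^2+C\max_{i,j}|X_{ij}|\,h^\top J(0)h=O_\mP(s_0\sqrt L)=o_\mP(\sqrt{nL}).
\]
This proves Assumption~\ref{a:stab}(i).\qed

\subsection{Proof of Proposition~\ref{prop:logistic}}

Let $\sigma(\eta)=e^\eta/(1+e^\eta)$. For $h,v\in\cV_n$, put $x=Xh$ and $y=Xv$. By (D), $\|y\|\le C\sqrt n\|v\|$. Decompose $y=y'+y''$ by applying (D) to $v/\|v\|$ and rescaling. H\"older's inequality and $\min(|x_i|,1)^3\le x_i^2$ give
\begin{equation}\label{eq:E1}
\sum_i\min(|x_i|,1)y_i^2\le2\|x\|^{2/3}\|y'\|_3^2+2\|y''\|^2\le C(\|h\|^{2/3}+s_0L/n)\,n\|v\|^2.
\end{equation}
Since $|\sigma'(\eta+t)-\sigma'(\eta)|\le\min(|t|,1)$, the right side bounds $|v^\top\{J(h)-F\}v|$ and $|D(h;v)-D(0;v)|$. This gives the lower bound in Assumption~\ref{a:curv} at a small fixed radius, and then Assumption~\ref{a:stab}(ii). The bound $D(h;v)\le\|y\|^2/8$ gives the cube condition and Assumption~\ref{a:stab}(iii). Hoeffding's inequality gives Assumption~\ref{a:score}.

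Now let $h\in\R^{S_0}$ and $v\in\R^{S_0\cup\{j\}}$, and decompose $x=x'+x''$ in the same way. The function $\psi(t)=\min(t^2,|t|)$ is $2$-Lipschitz and bounds the linearization error of $\sigma$. Therefore
\begin{align}
|v^\top\cR(h)|&\le\sum_i\psi(x_i)|y_i|\le\sum_i(x_i')^2|y_i'|+\|x'\|\|y''\|+2\|x''\|\|y\|\notag\\
&\le C\{n\|h\|^2+\sqrt{n(s_0+L)}\,\|h\|\}\|v\|.\label{eq:E2}
\end{align}
For $h\in\cB_n(R)$ and $v=u_j$, this is $O(s_0+\sqrt{s_0L})$. Thus Assumption~\ref{a:stab}(i) holds when $s_0^2=o(nL)$.

Consider next class (R). For a fixed unit $u\in\R^S$, apply Lemma~\ref{l:fourth} to the coordinates of $Xu$, with $\theta^2=n/\chi_S$ and $t=C\chi_S$. Let $z'$ keep the coordinates of size at most $\theta$, and let $z''$ keep the others. Such splittings are standard in empirical-process theory \citep{mp}. With probability at least $1-e^{-C\chi_S}$, we have $\|z'\|_4^4\le C'n$ and $\|z''\|^2\le C'\chi_S$. For large $C$, a union bound extends this to $1/2$-nets of all the unit spheres. The vectors admitting such a decomposition form a closed convex symmetric set, and each sphere lies in twice the symmetric convex hull of its net. Hence (D) holds w.h.p.

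If $\phi_i$ is a function of $X_i$ bounded by one, Bernstein's inequality on $1/4$-nets gives
\begin{equation}\label{eq:cov}
\sup_{u\in\cV_n,\,\|u\|=1}\Big|\sum_i\big[\phi_i(X_i^\top u)^2-\mE\{\phi_i(X_i^\top u)^2\}\big]\Big|=o_\mP(n).
\end{equation}
Taking $\phi_i=w_i$ gives Assumption~\ref{a:fisher} for the realized design.\qed

\subsection{Proof of Theorem~\ref{thm:gauss}}

Put $\bar w=\mE w_1\ge c$, and let $Z$ be standard normal. The matrix $F/n$ acts as multiplication by $\bar w$ on the orthogonal complement of $\beta^0$. Along $\beta^0$ it has the eigenvalue $\mE\{\sigma'(\|\beta^0\|Z)Z^2\}$. This lies in $[c,\bar w]$, because $\sigma'(\|\beta^0\|z)$ decreases in $z^2$. Hence
\[
n\bar w\|v_{S_0^c}\|^2\le v^\top Fv\le n\bar w\|v\|^2,
\]
and Theorem~\ref{thm:contract} applies by Proposition~\ref{prop:six}.

Fix $R\ge1$ and a small $\epsilon\le1/18$, and put $\rho=R\sqrt{s_0/n}$. As in the proof of Theorem~\ref{thm:select}, it suffices to bound $\sum_S\cO(E_S')$. Only supports with $t_M:=\|\beta_M^0\|\le\rho$ contribute. By \eqref{eq:E1} and \eqref{eq:cov}, w.h.p.
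\begin{equation}\label{eq:hess}
|v^\top\{J(\delta)-F\}v|\le\epsilon\,v^\top Fv\qquad(v,\delta\in\cV_n,\ \|\delta\|\le3\rho).
\end{equation}

Let $X_A$ denote the columns in $A$, and put
\[
\mathcal K_A=\{x\in\R^A:\|x-\beta_A^0\|\le\rho\},\qquad
\widetilde I(A)=\int_{\mathcal K_A}e^{\alpha\ell_n(x)}g_A(x)\dif x.
\]
Let $\mu_A$ be the probability measure on $\mathcal K_A$ with density proportional to this integrand. The averaged residual $\bar U_A=\int\{Y-\sigma(Xx)\}\mu_A(\mathrm dx)$ is a function of $(X_A,Y)$. Write $U=(U_i)_{i\le n}$. Uniformly in $A$, w.h.p.\ $\|\bar U_A-U\|\le C\sqrt n\rho=o(\sqrt n)$. Also $\|U\|^2=n\bar w\{1+o_\mP(1)\}$. In particular, w.h.p.\ $\|\bar U_A\|^2\le(1+\epsilon)n\bar w$ for all these $A$.

\smallskip\noindent\textit{Added coordinates.}
By \eqref{eq:hess}, the function
\[
\alpha\ell_n(x+y)+\log g_A(x)+\tfrac12\alpha(1-\epsilon)n\bar w\|y\|^2
\]
is concave on $\mathcal K_A\times\{y\in\R^B:\|y\|\le\rho\}$. Marginals of log-concave functions are log-concave \citep{prekopa}. The tangent bound at $y=0$ therefore gives
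\[
\int_{\mathcal K_A}e^{\alpha\ell_n(x+y)}g_A(x)\dif x\le\widetilde I(A)\exp\{\alpha\bar U_A^\top Xy-\tfrac12\alpha(1-\epsilon)n\bar w\|y\|^2\}.
\]
Since $X_B$ is independent of $(X_A,Y)$, the variable $\Xi_S=\|X_B^\top\bar U_A\|^2/\|\bar U_A\|^2$ has the $\chi_r^2$ law. By a union bound, w.h.p.\ $\Xi_S\le CkL$ for all the supports considered. Integrating over $y$ and using that $g$ is bounded,
\begin{equation}\label{eq:add}
\int_{E_S'}e^{\alpha\ell_n}g_S\le\widetilde I(A)(C/n)^{r/2}e^{(1+4\epsilon)\Xi_S/2}\le\widetilde I(A)(C/n)^{r/2}p^{C\epsilon k}e^{(1-\epsilon)\Xi_S/2}.
\end{equation}
The last exponential has mean $\epsilon^{-r/2}$.

\smallskip\noindent\textit{Omitted coordinates.}
Let $m\ge1$ and $\zeta=X_M\beta_M^0$. For $x\in\mathcal K_A$ and $y\in\beta_M^0+[-n^{-1/2},n^{-1/2}]^M$, \eqref{eq:hess} gives
\[
\ell_n(x+y)\ge\ell_n(x)+\{Y-\sigma(Xx)\}^\top Xy-\tfrac12(1+\epsilon)n\bar w\|y\|^2.
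\]
Jensen's inequality over $\mu_A$ and the cube yields
\begin{equation}\label{eq:omit}
\int_{\R^{S_0}}e^{\alpha\ell_n}g_{S_0}\ge\widetilde I(A)\,p^{-Cm}\exp\big[\alpha\{\bar U_A^\top\zeta-\tfrac12(1+\epsilon)n\bar wt_M^2\}\big].
\end{equation}

Put $\eta_i=X_{i,A}^\top\beta_A^0$, and let $\varphi$ be the $\mathcal N(0,t_M^2)$ density. Given $(X_A,Y)$, the $\zeta_i$ are independent, with densities proportional to $\varphi(z)e^{\ell_i(\eta_i+z)}$. The convolution $P_i=e^{\ell_i}*\varphi$ is log-concave. With $U_i'=(\log P_i)'(\eta_i)$,
\[
\mE(e^{-t\zeta_i}\mid X_A,Y)=e^{t^2t_M^2/2}\,\frac{P_i(\eta_i-tt_M^2)}{P_i(\eta_i)}\le\exp\{t_M^2(t^2/2-tU_i')\}.
\]
Here $U_i'$ is the conditional mean of $Y_i-\sigma(\eta_i+\zeta_i)$. Since $\ell_i$ is $1$-Lipschitz, $\mE(|\zeta_i|\mid X_A,Y)\le Ct_M$, so $|U_i'-Y_i+\sigma(\eta_i)|\le Ct_M$. Consequently, w.h.p.\ $\|U'-U\|=o(\sqrt n)$ uniformly in $A$. The $(X_A,Y)$-measurable events
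\[
\big\{\|\bar U_A\|^2\le(1+\epsilon)n\bar w,\quad\bar U_A^\top U'\ge(1-\epsilon)n\bar w\big\}
\]
thus hold simultaneously w.h.p. On such an event, Chernoff's inequality with $t=(\bar U_A)_i/4$ in coordinate $i$ gives
\[
\mP\big(\bar U_A^\top\zeta\le\tfrac34n\bar wt_M^2\mid X_A,Y\big)\le\exp\{-(1-9\epsilon)n\bar wt_M^2/32\}\le p^{-cC_\alpha m}.
\]
For large $C_\alpha$, the sum of these bounds over nonempty $M$ tends to zero. Hence w.h.p.\ the right side of \eqref{eq:omit} is at least $\widetilde I(A)p^{(cC_\alpha-C)m}$ for every $M$. For $m=0$, this lower bound on the integral is immediate.

Dividing \eqref{eq:add} by this bound cancels $\widetilde I(A)$. On an event of probability tending to one, $\cO(E_S')$ is thus dominated by a variable with mean at most $W(S)\omega(S)/\omega(S_0)$. Lemma~\ref{l:sum} completes the proof.\qed

\section{Proof of sharpness}\label{s:sharp}

The design \eqref{eq:design} belongs to class (R), and it satisfies Assumption~\ref{a:fisher} because $\|\beta^0\|$ is bounded. The positive assertions of Theorem~\ref{thm:sharp} follow from Corollary~\ref{cor:six} and Proposition~\ref{prop:logistic}.

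For the negative assertions we condition on $X$, so that $F=J(0)$. Let $h_{-1}$ denote $h$ without its first coordinate. By Proposition~\ref{prop:logistic} and \eqref{eq:cov}, we may restrict to designs that satisfy (D) and, uniformly over $v\in\cV_n$ and $h\in\R^{S_0}$,
\[
\|Xv\|^2=\{n+o(n)\}\|v\|^2,\qquad\sum_iX_{i2}(X_i^\top h)^2=n\|h_{-1}\|^2+o(n)\|h\|^2.
\]
Since $\|\beta^0-e_1\|\to0$, \eqref{eq:E1} shows that $J(h)=n\sigma'(1)I+o(n)$ as a quadratic form on $\cV_n$ whenever $h\in\R^{S_0}$ and $\|h\|\to0$.

Put $c_2=-\sigma''(1)/2>0$. The function $\sigma''$ is bounded and Lipschitz, and $|X_{i1}|=|X_{i2}|=1$. Taylor's theorem and \eqref{eq:E1} therefore give, for $j\in\{1,2\}$ and $\bar h,x\in\R^{S_0}$ with norms tending to zero,
\begin{equation}\label{eq:bias}
\partial_j\Lambda(\bar h+x)-\partial_j\Lambda(\bar h)+\{J(\bar h)x\}_j=c_2\sum_iX_{ij}(X_i^\top x)^2+o(n\|x\|^2).
\end{equation}

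\subsection{Failure of the Gaussian approximation}

Suppose $\liminf s_0^2/n>0$. By Markov's inequality and Assumption~\ref{a:curv}, w.h.p.\ $\Lambda$ has a unique maximizer $\widehat h$ on $\R^{S_0}$, with $\|\widehat h\|\le C\sqrt{s_0L/n}\to0$. It suffices to show that the distance in \eqref{eq:bvm} cannot tend to zero along any subsequence of data sets with these properties. Suppose that it does.

Let $G=\mathcal N\{\widehat h,(\alpha\widehat J_{S_0})^{-1}\}$, and let $e^f$ be the density with respect to $G$ of the posterior of $h$ given $S_\beta=S_0$. Then $f\to0$ in $G$-probability. The translate of $G$ by $e_1/\sqrt n$ has a density with respect to $G$ whose second moment is at most $e^{\alpha/4}$. Thus $f(h+e_1/\sqrt n)-f(h)\to0$ in $G$-probability.

On the other hand, $s_0\to\infty$, so $n\|h-\widehat h\|^2/s_0\to1/\{\alpha\sigma'(1)\}$ in $G$-probability. By \eqref{eq:bias} with $j=1$ and $\bar h=\widehat h$,
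\[
\partial_1f(h)=\alpha c_2n\|h-\widehat h\|^2\{1+o(1)\}+O(1)\qquad\text{when }\|h-\widehat h\|\to0.
\]
With $G$-probability tending to one, this derivative is at least $cs_0$ on the whole segment from $h$ to $h+e_1/\sqrt n$. Hence $f(h+e_1/\sqrt n)-f(h)\ge cs_0/\sqrt n$, which is bounded away from zero. This contradiction proves part (i).

\subsection{Failure of selection}

Suppose $s_0^2/(nL)\to\infty$. Since $s_0L=o(n)$, we have $L=o(s_0)$. Fix $R_0$ and $R$, and work on $\cG_n$. For $t_0>0$, split $\cB_n(R)$ into
\[
E_0=\{h\in\cB_n(R):\|h_{-1}\|\le t_0\sqrt{s_0/n}\},\qquad E_1=\cB_n(R)\setminus E_0.
\]
The set $E_0$ has volume at most $2R\sqrt{s_0}\,(Ct_0)^{s_0-1}n^{-s_0/2}$. By \eqref{eq:denom} and \eqref{eq:crude}, the posterior mass of $\beta^0+E_0$ is at most $2R\sqrt{s_0}\,(Ct_0)^{s_0-1}e^{CR_0^2s_0}$. Fix $t_0$ so small, in terms of $R_0$, that this tends to zero.

Because $F=n\sigma'(1)I+o(n)$ on $\R^{S_0\cup\{2\}}$, we have $u_2=e_2+\widetilde u$ with $\widetilde u\in\R^{S_0}$ and $\|\widetilde u\|\to0$. By \eqref{eq:E2}, $\widetilde u^\top\cR(h)=o(s_0)$ uniformly on $\cB_n(R)$. Also $u_2^\top Fh=0$ and $|u_2^\top\Delta|\le K_\Delta\sqrt{nL}=o(s_0)$. Applying \eqref{eq:bias} with $j=2$ and $\bar h=0$ gives, uniformly on $E_1$,
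\[
u_2^\top\nabla\Lambda(h)=c_2n\|h_{-1}\|^2+o(s_0)\ge c_3s_0,\qquad c_3=c_2t_0^2/2.
\]
Since $\sigma'\le1/4$, it follows that
\[
\Lambda(h+tu_2)\ge\Lambda(h)+c_3s_0t-nt^2\qquad(t\ge0).
\]
Put $t_1=c_3s_0/(4n)$. For $t\in[t_1,2t_1]$, the gain over $\Lambda(h)$ is at least $c_3^2s_0^2/(8n)$.

The map $(h,t)\mapsto h+tu_2$ parametrizes the support $S_0\cup\{2\}$ with unit Jacobian. It multiplies the slab density by at least $g(0)e^{-C\lambda_nt_1}$, and $\lambda_nt_1=o(s_0^2/n)$. Finally, $t_1\,\omega(S_0\cup\{2\})/\omega(S_0)\ge p^{-C}$. Therefore
\[
\frac{\post(S_\beta=S_0\cup\{2\}\mid Y)}{\post(S_\beta=S_0,\ \beta-\beta^0\in E_1\mid Y)}\ge p^{-C}\exp\Big(\frac{\alpha c_3^2s_0^2}{16n}\Big)\longrightarrow\infty.
\]
So, on $\cG_n$, the posterior mass of $\{S_\beta=S_0,\ \beta-\beta^0\in\cB_n(R)\}$ tends to zero. Theorem~\ref{thm:contract} controls the mass outside this ball. Letting $R$ and $R_0$ tend to infinity proves part (ii).\qed

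\begin{thebibliography}{99}\small
\bibitem[Bach(2010)]{bach} F. Bach. Self-concordant analysis for logistic regression. \emph{Electron. J. Stat.}, 4:384--414, 2010.
\bibitem[Barber and Drton(2015)]{bd} R. F. Barber and M. Drton. High-dimensional Ising model selection with Bayesian information criteria. \emph{Electron. J. Stat.}, 9:567--607, 2015.
\bibitem[Bhattacharya et~al.(2019)]{bpy} A. Bhattacharya, D. Pati and Y. Yang. Bayesian fractional posteriors. \emph{Ann. Statist.}, 47:39--66, 2019.
\bibitem[Castillo et~al.(2015)]{csv} I. Castillo, J. Schmidt-Hieber and A. van der Vaart. Bayesian linear regression with sparse priors. \emph{Ann. Statist.}, 43:1986--2018, 2015.
\bibitem[Filippozzi et~al.(2026)]{fua} L. Filippozzi, I. Urteaga and C. Agostinelli. Conjugate priors for Bayesian variable selection in exponential family generalized linear models. arXiv:2606.24357, 2026.
\bibitem[Jeong and Ghosal(2021)]{jg} S. Jeong and S. Ghosal. Posterior contraction in sparse generalized linear models. \emph{Biometrika}, 108:367--379, 2021.
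\bibitem[Katsevich(2023)]{kat23} A. Katsevich. Tight bounds on the Laplace approximation accuracy in high dimensions. arXiv:2305.17604, 2023.
\bibitem[Katsevich(2025)]{kat25} A. Katsevich. Improved dimension dependence in the Bernstein--von Mises theorem via a new Laplace approximation bound. \emph{Inf. Inference}, 2025. arXiv:2308.06899.
\bibitem[Koltchinskii and Mendelson(2015)]{km} V. Koltchinskii and S. Mendelson. Bounding the smallest singular value of a random matrix without concentration. \emph{Int. Math. Res. Not.}, 12991--13008, 2015.
\bibitem[Lee et~al.(2025)]{lcm} J. Lee, M. Chae and R. Martin. Advances in Bayesian model selection consistency for high-dimensional generalized linear models. \emph{Ann. Statist.}, 2025. arXiv:2408.04359.
\bibitem[Li et~al.(2026)]{lgl} H. Li, Y. Golub and X. Lu. Adaptive mixture variational inference for spike-and-slab regression. arXiv:2609.38656, 2026.
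\bibitem[Li and Lu(2026)]{ll} H. Li and X. Lu. Bernstein--von Mises theorem for sparse generalized linear models. arXiv:2605.27137, 2026.
\bibitem[Mendelson and Paouris(2012)]{mp} S. Mendelson and G. Paouris. On generic chaining and the smallest singular value of random matrices with heavy tails. \emph{J. Funct. Anal.}, 262:3775--3811, 2012.
\bibitem[Neyman and Scott(1948)]{ns} J. Neyman and E. L. Scott. Consistent estimates based on partially consistent observations. \emph{Econometrica}, 16:1--32, 1948.
\bibitem[Pr\'ekopa(1973)]{prekopa} A. Pr\'ekopa. On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)}, 34:335--343, 1973.
\bibitem[Sur and Cand\`es(2019)]{sc} P. Sur and E. J. Cand\`es. A modern maximum-likelihood theory for high-dimensional logistic regression. \emph{Proc. Natl. Acad. Sci. USA}, 116:14516--14525, 2019.
\bibitem[Tang and Martin(2024)]{tm} Y. Tang and R. Martin. Empirical Bayes inference in sparse high-dimensional generalized linear models. \emph{Electron. J. Stat.}, 18, 2024.
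\bibitem[Tropp(2015)]{tropp} J. A. Tropp. The expected norm of a sum of independent random matrices: an elementary approach. arXiv:1506.04711, 2015.
\bibitem[van der Vaart(1998)]{vdv} A. W. van der Vaart. \emph{Asymptotic Statistics}. Cambridge University Press, 1998.
\bibitem[Wainwright(2009)]{wainwright} M. J. Wainwright. Information-theoretic limits on sparsity recovery in the high-dimensional and noisy setting. \emph{IEEE Trans. Inform. Theory}, 55:5728--5741, 2009.
\end{thebibliography}

\end{document}
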